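\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\piu{\pi_{\mathrm u}}
\newcommand\XX{{\mathcal X}}
\newcommand\eps{\varepsilon}

\begin{document}
\title{Uniform Tur\'an density of almost all sparse hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The uniform Tur\'an density of a $3$-uniform hypergraph $H$, introduced by Erd\H os and S\'os,
is the density threshold that forces a copy of $H$ in hypergraphs that are dense on every linear-size vertex set.
Its exact value is known for several particular hypergraphs and for hypergraphs built to have a prescribed value.
We determine it for typical sparse hypergraphs.
For every positive integer $s$, we give an explicit algebraic number $\lambda_s$ such that
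almost every hypergraph with $n$ vertices and $m$ edges, where $n^{2-1/s}\ll m\ll n^{2-1/(s+1)}$,
has uniform Tur\'an density exactly $\lambda_s$.
The first three values are $0$, $1/4$ and $2/(3\sqrt3)$, and the sequence converges to $2/3$.
We also give an exact formula for the uniform Tur\'an density of every hypergraph
in which the incidence graph of edges and pairs of vertices is a forest.
\end{abstract}

\section{Introduction}

By the theorem of Erd\H os and Stone~\cite{ErdS46}, the Tur\'an density of a graph is a function of its chromatic number.
This reduces the Tur\'an problem for each graph to a finite computation, and
it turns results on coloring random graphs into results on the Tur\'an density of a typical graph.
No such description is available for hypergraphs.
In this paper, all hypergraphs are $3$-uniform, and we study the variant of the problem proposed by Erd\H os and S\'os~\cite{ErdS82}.
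Call an $n$-vertex hypergraph \emph{$(d,\delta)$-dense} if each set of at least $\delta n$ vertices induces a subhypergraph of density at least $d$.
The \emph{uniform Tur\'an density} $\piu(H)$ of a hypergraph $H$ is the supremum of those $d$ for which
there are arbitrarily large $H$-free $(d,\delta)$-dense hypergraphs for every $\delta>0$.

Both of the original questions of Erd\H os and S\'os have now been answered.
Glebov, Kr\'al' and Volec~\cite{GleKV16} and Reiher, R\"odl and Schacht~\cite{ReiRS18a} showed that $\piu(K_4^{(3)-})=1/4$,
where $K_4^{(3)-}$ has four vertices and three edges.
Kielak, Kr\'al', Lamaison, Liu, Shu and Wu~\cite{KieKLLSW} and Buci\'c~\cite{Buc} showed that $\piu(K_4^{(3)})=1/2$,
which matches a construction of R\"odl~\cite{Rod86}.
Hypergraphs with uniform Tur\'an density zero were characterized in~\cite{ReiRS18}, and
the value is known for tight cycles~\cite{BucCKMM23} and large stars~\cite{LamW}.
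A second line of work starts from a number and builds a hypergraph with that density.
This was done for $1/27$ in~\cite{GarKL}, for $8/27$ by Garbe, I\v lkovi\v c, Kr\'al', Ku\v cer\'ak and Lamaison~\cite{GarIKKL}, and
for further values in~\cite{KraKLT,LinWZZ}.
Much more is known about the values attained by families of hypergraphs~\cite{KinPSS,LiLP}.
We refer to Reiher~\cite{Rei20} for a survey.

We ask instead for the uniform Tur\'an density of a typical hypergraph.
Let $H(n,p)$ be the random hypergraph on $n$ vertices in which each triple is an edge with probability $p$, independently of the others.
We write $f\ll g$ if $f/g\to0$, and a.a.s.\ stands for ``with probability tending to one as $n\to\infty$''.
Our main result shows that $\piu(H(n,p))$ climbs an infinite staircase while the number of edges is subquadratic.
The numbers $\lambda_s$ in its statement are defined in~\eqref{eq:lambda} below; they are algebraic and can be computed from $s$.

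\begin{theorem}
\label{thm:main}
Let $s$ be a positive integer.
If $n^{-1/s}\ll np\ll n^{-1/(s+1)}$, then a.a.s.\ the uniform Tur\'an density of $H(n,p)$ is equal to $\lambda_s$.
Moreover,
\[\lambda_1=0,\qquad \lambda_2=\frac14,\qquad \lambda_3=\frac{2}{3\sqrt3}\qquad\mbox{and}\qquad
  \lambda_s=\frac23-\Theta\left(\frac1{\log s}\right).\]
\end{theorem}

Since $\piu$ is monotone under adding edges, the theorem transfers in the usual way~\cite[Section~1.4]{JanLR00}
to hypergraphs with a given number of edges.
For example, almost every hypergraph with $n$ vertices and $\lfloor n^{1.7}\rfloor$ edges has the irrational uniform Tur\'an density $2/(3\sqrt3)$.
The next theorem describes the top of the staircase.

\begin{theorem}
\label{thm:top}
If $np\to0$, then a.a.s.\ $\piu(H(n,p))<2/3$.
If in addition $np=n^{-o(1)}$, then $\piu(H(n,p))$ converges to $2/3$ in probability.
\end{theorem}

To define the numbers $\lambda_s$, we need palettes.
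A \emph{palette} is a set $\Phi\subseteq C^3$, where $C$ is a finite non-empty set of \emph{colors}.
Its \emph{Lagrangian} is
\[\Lambda(\Phi)=\max_{\mu}\sum_{(x,y,z)\in\Phi}\mu(x)\mu(y)\mu(z),\]
where $\mu$ ranges over probability distributions on $C$.
A \emph{pair} of a hypergraph is a set of two vertices contained in one of its edges, and
an \emph{ordered} hypergraph is a hypergraph with a linear order on its vertices.
If $e$ is an edge with vertices $u<v<w$, we set $e_1=uv$, $e_2=vw$ and $e_3=uw$, and we say that the pair $e_i$ has \emph{role} $i$ in $e$.
A \emph{$\Phi$-coloring} of an ordered hypergraph assigns colors to its pairs so that
the colors of $(e_1,e_2,e_3)$ form a triple of $\Phi$ for each edge $e$.
An unordered hypergraph is \emph{$\Phi$-colorable} if it has a $\Phi$-coloring for some order of its vertices.
Lamaison proved that these colorings determine the uniform Tur\'an density.

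\begin{theorem}[Lamaison~\cite{Lam}]
\label{thm:palette}
If $H$ is a hypergraph with at least one edge,
then $\piu(H)$ is the supremum of $\Lambda(\Phi)$ over all palettes $\Phi$ such that $H$ is not $\Phi$-colorable.
\end{theorem}

\noindent The theorem is stated in~\cite{Lam} with $|\Phi|/|C|^3$ in place of $\Lambda(\Phi)$.
The two suprema agree, because any distribution $\mu$ can be approximated by deleting and cloning colors.

The \emph{incidence graph} of a hypergraph is the bipartite graph that joins each edge to its three pairs.
A hypergraph without isolated vertices is \emph{tightly connected} if its incidence graph is connected, and
the \emph{tight components} of a hypergraph are its maximal tightly connected subhypergraphs.
We call a hypergraph \emph{acyclic} if its incidence graph is a forest, and
we call it a \emph{tree} if it is acyclic and tightly connected.
Tight components of an acyclic hypergraph may share vertices; for instance, every linear hypergraph is acyclic.

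For an ordered tree $T$, we define the \emph{dual palette} $D(T)$ as follows.
Its colors are the functions $f$ that assign to each pair $q$ of $T$ an edge $f(q)$ of $T$ containing $q$.
A triple $(f_1,f_2,f_3)$ belongs to $D(T)$ unless $T$ has an edge $e$ with $f_1(e_1)=f_2(e_2)=f_3(e_3)=e$.
This is the construction of duals of relational trees by Ne\v set\v ril and Tardif~\cite{NesT00,NesT05}, applied to one ternary relation.
We set
\begin{equation}
\lambda_s=\max\{\Lambda(D(T))\,:\,T\mbox{ is an ordered tree with at most $s$ edges}\}.
\label{eq:lambda}
\end{equation}
Dual palettes also solve the problem of Erd\H os and S\'os for every acyclic hypergraph.
In the next theorem, the \emph{product} of palettes has the product of their color sets as its color set, and
it contains a triple if each factor contains the corresponding projection.

\begin{theorem}
\label{thm:acyclic}
If $H$ is an acyclic hypergraph with at least one edge, then
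\[\piu(H)=\max\,\Lambda\Bigl(\prod_{\prec}D(T_\prec)\Bigr).\]
The product is over all linear orders $\prec$ of the vertices of $H$, and
the maximum is over all ways of choosing for each $\prec$ a tight component $T_\prec$ of $H$, ordered by $\prec$.
In particular, $\piu(H)$ is an algebraic number that can be computed from $H$, and it is smaller than $2/3$.
\end{theorem}

The closest earlier result is that of~\cite{GarIKKL}.
The hypergraphs constructed there are acyclic, and each of their tight components consists of three edges with a common pair.
If $T$ is such a component, ordered so that the common pair has all three roles,
then $D(T)$ is exactly the palette with eight triples that gives the value $8/27$ in~\cite{GarIKKL}.

We prove Theorem~\ref{thm:acyclic} in Section~\ref{sec:dual}, and we estimate the numbers $\lambda_s$ in Section~\ref{sec:values}.
Theorems~\ref{thm:main} and~\ref{thm:top} are proven in Section~\ref{sec:random}.

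\section{Preliminaries}

A \emph{homomorphism} from a palette $\Phi$ to a palette $\Psi$ is a map between their color sets that
sends each triple of $\Phi$ to a triple of $\Psi$.
It turns $\Phi$-colorings into $\Psi$-colorings.
By pushing a distribution forward along it, we also see that $\Lambda(\Phi)\le\Lambda(\Psi)$.

A \emph{homomorphism} from a hypergraph $H$ to a hypergraph $H'$ is a map between their vertex sets that sends edges to edges.
If $H'$ is $\Phi$-colorable, then so is $H$:
order the vertices of $H$ according to their images, breaking ties arbitrarily, and give each pair the color of its image.
Hence, $\piu(H)\le\piu(H')$ by Theorem~\ref{thm:palette}.

A \emph{listing} of a tightly connected hypergraph is an order of its edges in which
each edge except the first shares a pair with an earlier edge.
Any listing of a tightly connected subhypergraph extends to a listing of the whole hypergraph.
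Each edge of a listing except the first has at most one \emph{new} vertex, i.e., a vertex in no earlier edge.
The \emph{defect} of a tightly connected hypergraph with $m$ edges and $v$ vertices is $m+2-v$.
In every listing, this is the number of edges without a new vertex.
A hypergraph of defect zero is called a \emph{tight tree}.
Tight trees are trees, since each edge of a listing except the first contains exactly one pair of the earlier edges.

A \emph{scheme} is a finite graph-theoretic tree, with the two classes of its bipartition called edges and pairs,
in which each edge has exactly three neighbors and these are labeled by the roles $1$, $2$ and $3$.
The incidence graph of an ordered tree is a scheme, and
both the $\Phi$-colorings and the dual palette of the tree depend only on this scheme.

\begin{lemma}
\label{lm:scheme}
Every scheme with at least one edge is the scheme of an ordered tight tree.
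\end{lemma}

\begin{proof}
We add the edges of the scheme one at a time, keeping the part built so far connected.
Each edge except the first is then adjacent to exactly one existing pair, say $uv$ with $u<v$.
We add a new vertex $w$ and the edge $uvw$.
We place $w$ after $v$, before $u$, or between $u$ and $v$, according to whether $uv$ should have role $1$, $2$ or $3$.
\end{proof}

We will also use Janson's inequality.

\begin{theorem}[{see~\cite[Theorem 2.14]{JanLR00}}]
\label{thm:janson}
Let $R$ be a random subset of a finite set that contains each element independently with probability $p>0$, and
let $\mathcal A$ be a non-empty family of non-empty subsets.
Set $M=\sum_{A\in\mathcal A}p^{|A|}$ and $\Delta=\sum p^{|A\cup B|}$,
where the second sum is over all $(A,B)\in\mathcal A^2$ with $A\cap B\ne\emptyset$.
The probability that $R$ contains no member of $\mathcal A$ is at most $\exp(-M^2/(2\Delta))$.
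\end{theorem}

\section{Duality}
\label{sec:dual}

The next lemma is the duality theorem of Ne\v set\v ril and Tardif~\cite{NesT00,NesT05} in the language of palettes.
We include its proof.

\begin{lemma}
\label{lm:dual}
An ordered tree $T$ has no $\Phi$-coloring if and only if there is a homomorphism from $\Phi$ to $D(T)$.
\end{lemma}

\begin{proof}
For the ``if'' part, it is enough to show that $T$ has no $D(T)$-coloring.
If $T$ has $s$ edges, then its incidence graph is a tree with $3s$ incidences, and so $T$ has $2s+1$ pairs.
Suppose that each pair $q$ is assigned a color $f_q$ of $D(T)$.
By the pigeonhole principle, some edge $e$ is equal to $f_q(q)$ for three different pairs $q$.
These pairs are $e_1$, $e_2$ and $e_3$, and so their colors do not form a triple of $D(T)$.

Now suppose that $T$ has no $\Phi$-coloring, and root the incidence graph of $T$ at a pair.
We say that a color $c$ of $\Phi$ \emph{fits} an edge $e$
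if the hypergraph formed by $e$ and the edges below it has a $\Phi$-coloring in which the parent of $e$ has color $c$.
For a color $c$ and a pair $q$, let $f_c(q)$ be a child of $q$ that $c$ does not fit, if there is one, and
let $f_c(q)$ be the parent of $q$ otherwise.
No color fits all children of the root, because $T$ has no $\Phi$-coloring.
Thus $f_c$ is a well-defined color of $D(T)$.

Let $(c_1,c_2,c_3)\in\Phi$, and suppose that some edge $e$ satisfies $f_{c_i}(e_i)=e$ for $i=1,2,3$.
Let $e_j$ be the parent of $e$.
For $i\ne j$, the edge $e$ is the parent of $e_i$, and so $c_i$ fits all children of $e_i$.
Combining the corresponding colorings with the triple $(c_1,c_2,c_3)$ shows that $c_j$ fits $e$.
This contradicts $f_{c_j}(e_j)=e$.
Hence, the map $c\mapsto f_c$ is a homomorphism.
\end{proof}

By Lemma~\ref{lm:dual}, the number $\lambda_s$ is the largest Lagrangian of a palette $\Phi$ such that
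some ordered tree with at most $s$ edges has no $\Phi$-coloring.
By Lemma~\ref{lm:scheme}, the tree may be taken to be a tight tree.
We use this description of $\lambda_s$ from now on.

\begin{proof}[Proof of Theorem~\ref{thm:acyclic}]
Distinct tight components have no pair in common.
Therefore, $H$ is not $\Phi$-colorable if and only if
for each order $\prec$ some tight component $T_\prec$, ordered by $\prec$, has no $\Phi$-coloring.
By Lemma~\ref{lm:dual}, this happens if and only if $\Phi$ has a homomorphism to one of the products in the statement.
The formula now follows from Theorem~\ref{thm:palette}.

A Lagrangian is the maximum of an integer polynomial over a simplex,
so it is algebraic and computable by the Tarski--Seidenberg theorem.
Finally, a product has a homomorphism to each of its factors.
If $H$ has $s$ edges, we get $\piu(H)\le\lambda_s$, and $\lambda_s<2/3$ by Lemma~\ref{lm:upper} below.
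\end{proof}

\section{Values}
\label{sec:values}

In this section, we prove the claims on the numbers $\lambda_s$ made in Theorem~\ref{thm:main}.
We start with a construction. For a positive integer $h$, let
\[\Psi_h=\{(x,y,z)\in\{1,\ldots,h\}^3\,:\,z>\min\{x,y\}\}.\]

\begin{lemma}
\label{lm:lower}
If $s\ge 2^h-1$, then $\lambda_s\ge\Lambda(\Psi_h)\ge\frac23-\frac2{3h}$.
\end{lemma}

\begin{proof}
Let $T_1$ be the scheme with a single edge $e$, rooted at $e_3$.
The scheme $T_{i+1}$ consists of an edge $e$ and two copies of $T_i$ whose roots are identified with $e_1$ and $e_2$;
its root is $e_3$.
Then $T_i$ has $2^i-1$ edges.
By induction on $i$, the root of $T_i$ has color at least $i+1$ in every $\Psi_h$-coloring.
So $T_h$ has no $\Psi_h$-coloring, and $\lambda_s\ge\Lambda(\Psi_h)$ by Lemma~\ref{lm:scheme}.
The uniform distribution gives
\[\Lambda(\Psi_h)\ge1-\frac{1^2+\cdots+h^2}{h^3}=\frac23-\frac1{2h}-\frac1{6h^2}\ge\frac23-\frac2{3h}.\qedhere\]
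\end{proof}

The next lemma shows that the exponential size of these trees cannot be avoided.

\begin{lemma}
\label{lm:upper}
Let $K=\lfloor\log_2s\rfloor+1$. Then $\lambda_s\le\frac23-\frac1{48K}$.
\end{lemma}

\begin{proof}
Let $T$ be an ordered tree with at most $s$ edges that has no $\Phi$-coloring, and
let $\mu$ be a distribution on the colors of $\Phi$.
A \emph{branch} is an ordered tree with a root pair that lies in exactly one edge.
For a color $c$, let $\sigma(c)$ be the least number of edges of a branch that has no $\Phi$-coloring with the root colored $c$.
Since $T$ is a branch when rooted at a leaf of its incidence graph, we have $1\le\sigma(c)\le s$.
Every rooted ordered tree is a union of branches whose only common pair is the root.
So if it has fewer than $\sigma(c)$ edges, then it has a $\Phi$-coloring with the root colored $c$.

For each color $c$, fix a branch with $\sigma(c)$ edges as in the definition of $\sigma(c)$.
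Let $r(c)$ be the role of its root in the edge $e$ that contains the root.
The other two pairs of $e$ carry rooted trees, possibly without edges, which have $\sigma(c)-1$ edges in total.
Let $r'(c)$ and $r''(c)$ be the roles of these two pairs in $e$, named so that
the tree at the pair with role $r''(c)$ has fewer than $\sigma(c)/2$ edges.
We obtain the following.
\begin{itemize}
\item[$(\ast)$] If $\sigma(c')\ge\sigma(c)$ and $\sigma(c'')\ge\sigma(c)/2$,
then the triple with $c$, $c'$ and $c''$ in positions $r(c)$, $r'(c)$ and $r''(c)$, respectively, is not in $\Phi$.
\end{itemize}
Indeed, otherwise we could color $e$ with this triple and extend the coloring to both trees.

Represent each color $c$ by a subinterval of $[0,1]$ of length $\mu(c)$, so that
the intervals partition $[0,1]$ and $\sigma$ is non-decreasing from left to right.
We generate a triple of independent $\mu$-random colors in two steps.
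We first choose three independent uniform points of $[0,1]$, and let $x$, $y$ and $z$ be their colors from left to right.
We then assign the three points to the three positions in one of the six ways, chosen uniformly.
By $(\ast)$ with $c=x$, the two assignments that put the left point in position $r(x)$ give triples outside $\Phi$.

Divide the colors into at most $3K$ classes according to $r(c)$ and $\lfloor\log_2\sigma(c)\rfloor$.
Suppose that $x$ and $y$ are in the same class.
Then $\sigma(x)\ge\sigma(y)/2$, and $(\ast)$ applies with $(c,c',c'')=(y,z,x)$.
This excludes a third assignment, since it puts the middle point in position $r(y)=r(x)$.

Let $w_i$ be the measure of the part of $[0,1/2]$ occupied by the $i$-th class.
The colors $x$ and $y$ are in the same class whenever
two of the points lie in the same class within $[0,1/2]$ and the third lies in $(1/2,1]$.
By the Cauchy--Schwarz inequality, this event has probability
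\[\frac32\sum_iw_i^2\ge\frac32\cdot\frac{1/4}{3K}=\frac1{8K}.\]
Hence, the random triple lies outside $\Phi$ with probability at least $\frac13+\frac16\cdot\frac1{8K}$.
\end{proof}

\begin{proposition}
\label{prop:small}
We have $\lambda_1=0$, $\lambda_2=1/4$ and $\lambda_3=2/(3\sqrt3)$.
\end{proposition}

\begin{proof}
A single edge has a $\Phi$-coloring unless $\Phi$ is empty, so $\lambda_1=0$.
Let $T$ be an ordered tree with two or three edges, and let $\Phi$ be a non-empty palette such that $T$ has no $\Phi$-coloring.
Fix a distribution $\mu$ attaining $\Lambda(\Phi)$.
Let $X_i$ be the set of colors that appear in position $i$ of a triple of $\Phi$, and let $x_i=\mu(X_i)$.

If $T$ has two edges, and their common pair has roles $i$ and $j$, then $X_i\cap X_j=\emptyset$.
So $i\ne j$ and $\Lambda(\Phi)\le x_ix_j\le1/4$.
The palette $\{(1,1,2),(1,2,2)\}$ has $X_1\cap X_3=\emptyset$ and Lagrangian $1/4$. Thus $\lambda_2=1/4$.

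Let $T$ have three edges. We may assume that any two of the sets $X_i$ intersect, as otherwise $\Lambda(\Phi)\le1/4$.
If the three edges have a common pair, then $X_1\cap X_2\cap X_3=\emptyset$.
Then $x_1+x_2+x_3\le2$ and $\Lambda(\Phi)\le x_1x_2x_3\le8/27$, as in~\cite{GarIKKL}.

Otherwise, $T$ consists of an edge $e$ and two edges attached at distinct pairs $e_i$ and $e_j$.
Let $k$ and $\ell$ be the roles of $e_i$ and $e_j$ in the attached edges, and let $t$ be the role different from $i$ and $j$.
No triple of $\Phi$ has both a color of $X_k$ in position $i$ and a color of $X_\ell$ in position $j$.
If $k=i$, this gives $X_j\cap X_\ell=\emptyset$, contrary to our assumption; similarly, $\ell\ne j$.
Up to symmetry, three cases remain.
\begin{itemize}
\item Let $k=j$ and $\ell=i$, and set $y=\mu(X_i\cap X_j)$. Since $x_i+x_j\le1+y$, we get
      \[\Lambda(\Phi)\le x_ix_j-y^2\le(1+y)^2/4-y^2\le1/3.\]
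\item Let $k=j$ and $\ell=t$, and set $y=\mu(X_j\cap X_t)$. Since $x_j+x_t\le1+y$, we get
      \[\Lambda(\Phi)\le x_t(x_j-x_jy)\le(1+y)^2(1-y)/4\le8/27.\]
\item Let $k=\ell=t$. Then $\Lambda(\Phi)\le x_t(1-x_t^2)\le2/(3\sqrt3)$.
\end{itemize}
So $\lambda_3\le2/(3\sqrt3)$.
Lemma~\ref{lm:lower} gives $\lambda_3\ge\Lambda(\Psi_2)=\max_{x\in[0,1]}x(1-x^2)=2/(3\sqrt3)$.
\end{proof}

\section{Random hypergraphs}
\label{sec:random}

Throughout this section, we write $\eps=np$ and assume that $\eps\to0$.
The hypergraph $H(n,p)$ contains on the order of $n^2\eps^t$ tight trees with $t$ edges in expectation.
When this number is much larger than $n$, no order of the vertices can avoid any ordered tight tree with $t$ edges.
When it is much smaller than $n$, these trees may still be present, but we can choose their orders independently of each other.

We begin with the first claim.
The use of a random hypergraph to defeat all orders at once goes back to Ne\v set\v ril and R\"odl~\cite{NesR78}, and
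it is also the basis of the construction in~\cite{GarIKKL}.

\begin{lemma}
\label{lm:force}
Fix a positive integer $s$. If $n\eps^s\to\infty$, then a.a.s.\ $\piu(H(n,p))\ge\lambda_s$.
\end{lemma}

\begin{proof}
Fix a palette $\Phi$ with $\Lambda(\Phi)=\lambda_s$ and an ordered tight tree $T$ with $t\le s$ edges that has no $\Phi$-coloring.
Let $u_1<\cdots<u_{t+2}$ be the vertices of $T$.
Consider disjoint sets $V_1,\ldots,V_{t+2}$ of vertices of $H(n,p)$, each of size $\lfloor n/(t+2)\rfloor$.
We apply Theorem~\ref{thm:janson} to the edge sets of the potential copies of $T$ that have $u_i$ in $V_i$ for every $i$.
Here $M=\Theta(n^{t+2}p^t)$.

The common edges of two such copies correspond to a set $J$ of edges of $T$.
If $J$ is non-empty and covers $v(J)$ vertices, then $v(J)\ge|J|+2$, because every edge in a listing of $T$ has a new vertex.
The pairs of copies with a given $J$ contribute $O\left(M^2/(n^{v(J)}p^{|J|})\right)$ to $\Delta$, and
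$n^{v(J)}p^{|J|}\ge n^2\eps^{|J|}\ge n^2\eps^s$ for large $n$.
So $H(n,p)$ contains none of the copies with probability at most $\exp(-\Omega(n^2\eps^s))$.

There are at most $(t+3)^n$ choices of the sets $V_i$.
Since $n^2\eps^s\gg n$, a.a.s.\ there is a copy for each of them.
In that case, given any order of the vertices of $H(n,p)$, we take the sets $V_i$ to be consecutive intervals and
find a copy of $T$ with the correct order.
Thus $H(n,p)$ is not $\Phi$-colorable, and the lemma follows from Theorem~\ref{thm:palette}.
\end{proof}

We now turn to upper bounds.
A \emph{ring} in a family of hypergraphs consists of $k\ge2$ distinct members $F_1,\ldots,F_k$ and distinct vertices $u_1,\ldots,u_k$ such that
$F_i$ contains $u_i$ and $u_{i+1}$ for each $i$, with indices modulo $k$.

\begin{lemma}
\label{lm:order}
Let $s$ be a positive integer, and
call a tight component of a hypergraph $H$ exceptional unless it is a tree with at most $s$ edges.
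If each exceptional component has uniform Tur\'an density at most $\lambda_s$ and the exceptional components contain no ring,
then $\piu(H)\le\lambda_s$.
\end{lemma}

\begin{proof}
Let $\Lambda(\Phi)>\lambda_s$. By Theorem~\ref{thm:palette}, we need to show that $H$ is $\Phi$-colorable.
By the same theorem, each exceptional component has an order in which it has a $\Phi$-coloring.
As there is no ring, the bipartite graph joining the exceptional components to their vertices is a forest.
So the exceptional components can be arranged in a sequence in which each shares at most one vertex with the union of the earlier ones.
Two linear orders whose ground sets share at most one element have a common extension.
Hence, some order of the vertices of $H$ extends the chosen orders of all exceptional components.

Each remaining component is now an ordered tree with at most $s$ edges, and it has a $\Phi$-coloring since $\Lambda(\Phi)>\lambda_s$.
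Distinct components share no pair, so their colorings together form a $\Phi$-coloring of $H$.
\end{proof}

The next lemma handles the exceptional components that occur in $H(n,p)$.

\begin{lemma}
\label{lm:defect}
Every tight tree has uniform Tur\'an density zero.
Every tightly connected hypergraph of defect one is a tree or has uniform Tur\'an density at most $1/4$.
\end{lemma}

\begin{proof}
Suppose that an edge $abw$ with a new vertex $w$ is added to a hypergraph containing an edge $abc$.
Any homomorphism from the old hypergraph extends to the new one by sending $w$ to the image of $c$.
In particular, a tight tree has a homomorphism to a single edge, which proves the first claim.

Let $F$ have defect one. Fix a listing of $F$, and let $e$ be its only edge without a new vertex.
The edges before $e$ form a tight tree $T$.
If only one pair of $e$ is a pair of $T$,
then each edge of the listing except the first contains exactly one pair of the earlier edges, and $F$ is a tree.

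Otherwise, $e=uvw$, where $uv$ and $uw$ are pairs of $T$.
The edges of $T$ containing $u$ form a tightly connected hypergraph:
each of them except the first shares with an earlier edge a pair containing $u$.
Adding $e$ to them creates no new vertex, so it gives a tightly connected hypergraph $F_0$ of positive defect.
Extend a listing of $F_0$ to a listing of $F$.
Since $F$ has defect one, $F_0$ also has defect one, and every later edge has a new vertex.

Deleting $u$ from each edge of $F_0$ yields a connected graph with as many edges as vertices.
Such a graph has only one cycle, and so it is $3$-colorable.
Thus $F_0$ has a homomorphism to $K_4^{(3)-}$ that sends $u$ to the vertex of degree three.
This homomorphism extends to $F$ as explained above, and $\piu(F)\le\piu(K_4^{(3)-})=1/4$ by~\cite{GleKV16,ReiRS18a}.
\end{proof}

We next count tightly connected subhypergraphs and rings.

\begin{lemma}
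\label{lm:count}
The expected number of tightly connected subhypergraphs of $H(n,p)$ with $m$ edges and defect $j$
is at most $(m+2)^{2j}(8\eps)^mn^{2-j}$.
\end{lemma}

\begin{proof}
We encode such a hypergraph by a breadth-first search.
Start with one edge, and process the pairs in the order in which they appear, breaking ties lexicographically.
When processing a pair, list all unlisted edges containing it, and record their number and their third vertices.
There are at most $2m+1$ pairs and the recorded numbers sum to $m-1$,
so there are at most $\binom{3m-1}{m-1}\le8^m$ choices for these numbers.
There are at most $n^3$ choices for the first edge.
Exactly $j$ of the $m-1$ third vertices are not new,
so the third vertices can be chosen in at most $m^j(m+2)^jn^{m-1-j}$ ways.
Multiplying these bounds by $p^m$ gives the lemma.
\end{proof}

\begin{lemma}
\label{lm:ring}
Let $\XX$ be an isomorphism-closed class of tightly connected hypergraphs.
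Let $W$ be the expected value of the sum of $|V(F)|^2$ over all subhypergraphs $F\in\XX$ of $H(n,p)$.
If $W=o(n)$, then a.a.s.\ the tight components of $H(n,p)$ that belong to $\XX$ contain no ring.
\end{lemma}

\begin{proof}
By symmetry, the expected number of subhypergraphs in $\XX$ containing two given vertices is at most $W/(n(n-1))$.
The members of a ring of tight components are edge-disjoint, and edge-disjoint hypergraphs appear in $H(n,p)$ independently.
Summing over the vertices $u_1,\ldots,u_k$, we see that the expected number of rings is at most
$\sum_{k\ge2}\left(W/(n-1)\right)^k=o(1)$.
\end{proof}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claims on the numbers $\lambda_s$ follow from Proposition~\ref{prop:small} and Lemmas~\ref{lm:lower} and~\ref{lm:upper}.
The assumption on $p$ says that $n\eps^s\to\infty$ and $n\eps^{s+1}\to0$.
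So Lemma~\ref{lm:force} gives the lower bound on $\piu(H(n,p))$.

For the upper bound, we verify that the assumptions of Lemma~\ref{lm:order} hold a.a.s.
By Lemma~\ref{lm:count}, the expected number of tightly connected subhypergraphs of defect two
is at most $\sum_{m\ge1}(m+2)^4(8\eps)^m=o(1)$.
The defect grows by at most one at each step of a listing, so a.a.s.\ every tight component has defect at most one.
The expected number of tightly connected subhypergraphs with defect one and more than $s$ edges is $O(n\eps^{s+1})=o(1)$.
Hence, a.a.s.\ each exceptional component is of one of two kinds.
\begin{itemize}
\item It is a tight tree with more than $s$ edges.
      By Lemma~\ref{lm:defect}, its uniform Tur\'an density is zero.
\item It has defect one and at most $s$ edges, and it is not a tree.
      A hypergraph of defect one has at least three edges, so $s\ge3$.
      By Lemma~\ref{lm:defect}, its uniform Tur\'an density is at most $1/4\le\lambda_s$.
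\end{itemize}
Let $\XX$ consist of the tight trees with more than $s$ edges and the tightly connected hypergraphs of defect one.
By Lemma~\ref{lm:count},
\[W\le\sum_{m>s}(m+2)^2(8\eps)^mn^2+\sum_{m\ge3}(m+2)^4(8\eps)^mn=O(n^2\eps^{s+1}+n\eps^3)=o(n).\]
By Lemma~\ref{lm:ring}, a.a.s.\ the exceptional components contain no ring.
Lemma~\ref{lm:order} now yields $\piu(H(n,p))\le\lambda_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
As in the previous proof, $\eps\to0$ implies that a.a.s.\ every tight component has defect at most one.
For the class of tightly connected hypergraphs of defect one, we have $W=O(n\eps^3)=o(n)$.
So a.a.s.\ the components of defect one contain no ring.
Suppose that both events hold, and let $s\ge2$ be at least the number of edges of $H(n,p)$.
The exceptional components are then those that are not trees.
They have defect one, and their uniform Tur\'an density is at most $1/4\le\lambda_s$ by Lemma~\ref{lm:defect}.
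Lemmas~\ref{lm:order} and~\ref{lm:upper} give $\piu(H(n,p))\le\lambda_s<2/3$.

If $\eps=n^{-o(1)}$, then Lemma~\ref{lm:force} applies for each fixed $s$.
Since $\lambda_s\to2/3$ by Lemma~\ref{lm:lower}, the second claim follows.
\end{proof}

\section{Conclusion}

Optimizing the weight of the smallest color shows that
\[\Lambda(\Psi_{h+1})=\max_{x\in[0,1]}\left(x-(1-\Lambda(\Psi_h))x^3\right)=\frac{2}{3\sqrt{3(1-\Lambda(\Psi_h))}},\]
and so $\lambda_{15}\ge\Lambda(\Psi_4)>0.539$.
Thus, if $n^{-1/15}\ll np\ll1$, then $H(n,p)$ a.a.s.\ has a larger uniform Tur\'an density than the tetrahedron,
although it contains no tetrahedron.
We do not know a closed formula for $\lambda_s$, nor whether $\lambda_{2^h-1}=\Lambda(\Psi_h)$ for every $h$.

Two ranges of $p$ are left open.
In the windows $np=\Theta(n^{-1/s})$, $s\ge2$, our results only place $\piu(H(n,p))$ between $\lambda_{s-1}$ and $\lambda_s$.
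We also do not determine $\piu(H(n,p))$ when $np$ is bounded away from zero.
It would be interesting to find the supremum of the constants $c$ for which $\piu(H(n,c/n))$ converges to $2/3$.
Finally, our method relies on the tight components being nearly acyclic.
It does not address the main open problem in the area,
which is whether the lower bound $\piu(K_t^{(3)})\ge(t-3)/(t-2)$ is tight for all $t\ge5$; see~\cite{Rei20}.

\end{document}
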